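# Saturation for Spin(8) by minimal foldings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, computer-free proof of the theorem of Kapovich, Kumar and Millson that the tensor product semigroup of Spin(8) is saturated. The main point is that a folded path with the fewest possible folds is folded along linearly independent roots. In type $D_4$, independent roots are part of a basis of the root lattice unless they are four orthogonal roots. That last case reduces to the ordinary triangle inequality.

## 1. Introduction

Let $G=\mathrm{Spin}(8,\mathbb C)$, with root lattice $Q$. Let $\mathcal R$ be the set of triples of dominant weights $(\lambda,\mu,\nu)$ such that
$$(V(\lambda)\otimes V(\mu)\otimes V(\nu))^G\neq0 .$$

**Theorem 1** (Kapovich–Kumar–Millson [KKM]). *Let $\lambda,\mu,\nu$ be dominant weights with $\lambda+\mu+\nu\in Q$, and let $N$ be a positive integer. Then $(N\lambda,N\mu,N\nu)\in\mathcal R$ if and only if $(\lambda,\mu,\nu)\in\mathcal R$.*

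It is standard that a triple of dominant weights lies in the eigencone $\mathcal C(D_4)$ exactly when some positive multiple of it lies in $\mathcal R$ (see [Ku]). So, equivalently, $\mathcal R$ consists of the triples of dominant weights in $\mathcal C(D_4)$ whose sum lies in $Q$.

**Previous results.** Knutson and Tao [KT] proved saturation in type $A$. Kapovich and Millson conjectured it for all simply-laced groups [KM1]. They also proved a general theorem [KM2] which, for Spin(8), gives $(4\lambda,4\mu,4\nu)\in\mathcal R$. Sam [S] obtained the factor $2$ for weights of the orthogonal groups.

The proof of Theorem 1 in [KKM] starts from the Belkale–Kumar description of the eigencone. Schubert calculus turns this into 306 inequalities in 12 variables. One computer program then finds the Hilbert basis, which has 82 elements, and another checks that these lie in $\mathcal R$. Kiers [Ki] extended this method to Spin(10) and Spin(12) using a supercomputer. I have not seen a computer-free proof of Theorem 1.

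The paper [KKM] also shows that its inequalities are irredundant. That separate statement has since been proved for all semisimple groups by Ressayre [R]. It is neither used nor reproved here.

**What is new.** We prove Theorem 1 in full by hand. We use no description of the eigencone, no Schubert calculus, no Hilbert basis, no buildings and no earlier saturation theorem. The one substantial input is Littelmann's path rule, which holds equally for groups where saturation fails.

An invariant for $(N\lambda,N\mu,N\nu)$ gives a folded path for $(\lambda,\mu,\nu)$ whose folds need not be integral. We then prove three things.

1. A folded path with integral folds gives an invariant (Proposition 3).
2. A folded path with the fewest folds has linearly independent fold roots (Proposition 5). This forces the folds to be integral unless the roots are four orthogonal roots.
3. Four orthogonal fold roots also give an invariant (Proposition 6).

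**Borrowed ideas.** Our foldings are a real version of the generalized Hecke paths of [KM2]. The idea of using a path made of fundamental weights also comes from there; see also [GL]. When $\mu$ is a sum of minuscule weights, Proposition 3 is essentially in [KM2]. Deducing integrality from extremality is the strategy of [KT], and our extremal argument is modelled on the simplex method. Lemma 4 is a form of the diamond property of the Bruhat order.

## 2. Notation and the path rule

Let $\Phi$ be the root system $D_4$ in a Euclidean space $E$, with $\langle\alpha,\alpha\rangle=2$ for every root. Let $P$ be the weight lattice, $W$ the Weyl group, $\theta$ the highest root and $\rho$ the half-sum of the positive roots. Write $\bar x$ for the dominant $W$-conjugate of $x\in E$.

We give $W$ the Bruhat order. For a root $\alpha>0$ we have
$$ws_\alpha<w\iff w\alpha<0,\qquad s_\alpha w<w\iff w^{-1}\alpha<0 .$$

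We use the following facts about $D_4$.

- The root $\theta$ is a fundamental weight, and the other three fundamental weights are minuscule. So for a fundamental weight $\varpi$ and a root $\alpha$ we have $|\langle\varpi,\alpha\rangle|\le1$, unless $\varpi=\theta=\pm\alpha$.
- There are three positive roots orthogonal to $\theta$, and they are mutually orthogonal.
- The lattice $Q$ has covolume $2$.
- We have $-1\in W$. Hence $2P\subset Q$, and $(\lambda,\mu,\nu)\in\mathcal R$ if and only if $V(\nu)\subset V(\lambda)\otimes V(\mu)$.

The set $\mathcal R$ is stable under permuting the three weights. It is also closed under addition: by the Borel–Weil theorem, invariants are invariant sections of line bundles on the irreducible variety $(G/B)^3$, and these can be multiplied. This gives the "if" part of Theorem 1.

Let $\varpi$ be a dominant weight with stabilizer $W_\varpi$. An *LS path of shape $\varpi$* is a path $[0,1]\to E$ that starts at $0$ and has velocity $\sigma_k\varpi$ on $(a_k,a_{k+1})$, where

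- $0=a_0\le a_1\le\dots\le a_{l+1}=1$;
- $\sigma_0>\dots>\sigma_l$ is a saturated chain in $W/W_\varpi$;
- $a_k(\sigma_k\varpi-\sigma_{k-1}\varpi)\in Q$ for $1\le k\le l$.

We need only two examples. A straight path with velocity in $W\varpi$ is an LS path of shape $\varpi$. For a *simple* root $\alpha$, the path with velocity $-\alpha$ on $(0,\frac12)$ and $\alpha$ on $(\frac12,1)$ is an LS path of shape $\theta$.

**Path rule** (Littelmann). *Let $\mu=\mu_1+\dots+\mu_n$ be a sum of dominant weights. Then $V(\nu)\subset V(\lambda)\otimes V(\mu)$ if and only if there is a non-increasing step function $u:[0,n]\to W$ such that the path starting at $\lambda$, with velocity $u(t)\mu_i$ on $(i-1,i)$,*

- *stays in the closed dominant chamber and ends at $\nu$, and*
- *is, on each $[i-1,i]$, a translate of an LS path of shape $\mu_i$.*

This is the decomposition rule of [L1], combined with the description by defining chains of the paths generated by a concatenation of straight dominant paths. For the latter see [L2], or [KRV, Proposition A.2] for a detailed proof.

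## 3. Foldings

A *model path* is a path $\pi:[0,n]\to E$ with $\pi(0)=0$ that has constant dominant velocity on each interval $(i-1,i)$. The velocities need not be integral. For each dominant weight $\mu$, fix an expression $\mu=\varpi_1+\dots+\varpi_n$ as a sum of fundamental weights, with repetitions allowed. Let $\pi_\mu$ be the model path with velocities $\varpi_1,\dots,\varpi_n$.

**Definition.** A *folding* of $\pi$ with $m$ folds consists of

- times $0=t_0\le t_1\le\dots\le t_m\le t_{m+1}=n$,
- elements $w_0,\dots,w_m\in W$ and roots $\beta_1,\dots,\beta_m$ with $w_k=s_{\beta_k}w_{k-1}$,
- a continuous path $p:[0,n]\to E$ with $\dot p=w_k\dot\pi$ on $(t_k,t_{k+1})$,

such that
$$\alpha_k:=w_k^{-1}\beta_k>0\quad\text{and}\quad\langle p(t_k),\beta_k\rangle\ge0\qquad(1\le k\le m).\tag{1}$$
The folding *joins $\lambda$ to $\nu$* if $p(0)\in W\lambda$ and $p(n)\in W\nu$.

Several folds may occur at the same time, and $p$ need not stay in one chamber. Since $(w_k-w_{k-1})x=\langle x,\alpha_k\rangle\beta_k$ for all $x\in E$, summation by parts gives
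$$p(n)=p(0)+w_m\pi(n)-\sum_{k=1}^m h_k\beta_k,\qquad\text{where } h_k:=\langle\pi(t_k),\alpha_k\rangle.\tag{2}$$
We call the folding *integral* if every $h_k$ is an integer.

**Lemma 2.** *If $(N\lambda,N\mu,N\nu)\in\mathcal R$, then some folding of $\pi_\mu$ joins $\lambda$ to $\nu$.*

*Proof.* Apply the path rule to $N\mu=N\varpi_1+\dots+N\varpi_n$ and divide the resulting path by $N$. Refine each jump of $u$ into steps $w_k=s_{\beta_k}w_{k-1}<w_{k-1}$ with $\beta_k>0$. Then $w_k^{-1}\beta_k>0$. Also $\langle p(t_k),\beta_k\rangle\ge0$, because $p(t_k)$ is dominant. ∎

**Proposition 3.** *Let $\lambda,\mu,\nu$ be dominant weights. If an integral folding of $\pi_\mu$ joins $\lambda$ to $\nu$, then $(\lambda,\mu,\nu)\in\mathcal R$.*

*Proof.* Write $\pi=\pi_\mu$. The path $\bar p(t):=\overline{p(t)}$ runs from $\lambda$ to $\nu$ in the dominant chamber. We show that it satisfies the path rule after a small correction.

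*Step 1: the function $u$.* Put $q(t)=w_k^{-1}p(t)$ on $(t_k,t_{k+1})$. Between folds, $\dot q=\dot\pi$. The $k$-th fold replaces $q$ by $s_{\alpha_k}q$, and by (1) we have $\langle q,\alpha_k\rangle\le0$ before this replacement. Since $p(0)\in P$ and every $h_k$ is an integer, induction on $k$ shows that $q(t)\in\pi(t)+P$ throughout.

Let $u=u(q)$ be the least element of $W$ with $uq=\bar q$. For a root $\alpha>0$,
$$u\alpha<0\iff\langle q,\alpha\rangle<0.\tag{3}$$
Between folds, the inversion set described by (3) can only shrink, so $u$ does not increase. At a fold that moves $q$ we have $u\alpha_k<0$, so $u(s_{\alpha_k}q)\le us_{\alpha_k}<u$. Thus $u$ is a non-increasing step function of $t$, and $\bar p=uq$ has velocity $u\dot\pi$.

*Step 2: where $\bar p$ can turn.* Fix $t\in(i-1,i)$. Let
$$\Phi_t=\{\alpha\in\Phi:\langle\pi(t),\alpha\rangle\in\mathbb Z\},$$
and let $W_t$ be the group generated by the reflections in these roots. Let $u_\pm$ and $q_\pm$ be the one-sided limits of $u$ and $q$ at $t$.

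Every fold at time $t$ has $\alpha_k\in\Phi_t$, so $q_+\in W_tq_-$. The stabilizer of $q_-$ is generated by reflections, and these lie in $W_t$ because $q_-\in\pi(t)+P$. Since $u_-q_-=u_+q_+$, it follows that $u_+\in u_-W_t$.

Unless $\varpi_i=\theta$ and $t=i-\frac12$, every root of $\Phi_t$ is orthogonal to $\varpi_i$. Then $u_+\varpi_i=u_-\varpi_i$, and $\bar p$ does not turn at $t$.

In the remaining case, the positive roots of $\Phi_t$ are $\theta$ and the three positive roots orthogonal to it. So $u_+=u_-\prod_{\alpha\in S}s_\alpha$ for a subset $S$ of these four orthogonal roots. For each of the four, $\langle q,\alpha\rangle$ is non-decreasing near $t$, including across the folds at $t$. For $\alpha\in S$ we have $u_+\alpha=-u_-\alpha$, so (3) forces $u_-\alpha<0$.

If $\theta\notin S$, there is again no turn. If $\theta\in S$, then
$$u_->u_-s_\theta\ge u_+ .$$
In this case $\gamma:=-u_-\theta$ is a positive root, and on $[i-1,i]$ the path $\bar p$ goes from a dominant weight $z$ to $z-\gamma/2$ and back. If $\gamma$ is simple, this piece is a translate of an LS path.

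*Step 3: the correction.* Suppose $\gamma$ is not simple. Choose a simple root $\alpha$ with $\langle\gamma,\alpha\rangle=1$. Since $z-\gamma/2$ is dominant, the integer $\langle z,\alpha\rangle$ is at least $1$. Hence $z-\alpha/2$ is dominant.

The positive root $\eta=\gamma-\alpha$ satisfies $\langle\gamma,\eta\rangle=1$ and $s_\eta\gamma=\alpha$. We have
$$u_->s_\eta u_->s_\eta u_-s_\theta>u_-s_\theta .$$
The outer inequalities hold because $u_-^{-1}\eta$ and $(u_-s_\theta)^{-1}\eta$ pair with $\theta$ to $-1$ and $1$, so they are negative and positive respectively. The middle one holds because $s_\eta u_-\theta=-\alpha<0$.

Redefine $u$ to be $s_\eta u_-$ on the first half of $(i-1,i)$ and $s_\eta u_-s_\theta$ on the second half. Then $u$ is still non-increasing, and this piece of the path now goes from $z$ to $z-\alpha/2$ and back. After correcting every such piece, we can apply the path rule. ∎

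The case $m=0$ of Proposition 3 is the familiar PRV theorem for Spin(8):
$$(\bar x,\bar y,\overline{x+y})\in\mathcal R\qquad\text{for all }x,y\in P.\tag{4}$$

## 4. Minimal foldings

We first show how to exchange two simultaneous folds.

**Lemma 4.** *Suppose that $t_k=t_{k+1}$ and that $\beta=\beta_k$ and $\gamma=\beta_{k+1}$ are both strictly positive on $x=p(t_k)$. Then we can replace $w_k$ by some $w_k'$, and $\beta,\gamma$ by two roots in their span, to obtain a folding with the same path and the same times such that*
$$w_k'\rho-w_k\rho\in\mathbb R_{>0}\,\gamma-\mathbb R_{>0}\,\beta .$$

*Proof.* Put $d=w_k\rho$, $a=\langle d,\beta\rangle$ and $b=-\langle d,\gamma\rangle$. By (1), $a,b>0$, and
$$w_{k-1}\rho=d-a\beta,\qquad w_{k+1}\rho=d+b\gamma .$$
Pairing with $d$ shows that $\gamma\ne\beta$, and pairing with $x$ shows that $\gamma\neq-\beta$. If $\langle\beta,\gamma\rangle=-1$, then $\beta+\gamma$ is a root, so $a\ne b$ because $d$ is regular.

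Rewrite $a\beta+b\gamma$ as $a'\beta'+b'\gamma'$ according to the following table.

| $\langle\beta,\gamma\rangle$ | condition | $a'$ | $\beta'$ | $b'$ | $\gamma'$ |
|---|---|---|---|---|---|
| $0$ | none | $b$ | $\gamma$ | $a$ | $\beta$ |
| $-1$ | $a>b$ | $b$ | $\beta+\gamma$ | $a-b$ | $\beta$ |
| $-1$ | $a<b$ | $b-a$ | $\gamma$ | $a$ | $\beta+\gamma$ |
| $1$ | $\langle x,\beta-\gamma\rangle\ge0$ | $a+b$ | $\gamma$ | $a$ | $\beta-\gamma$ |
| $1$ | $\langle x,\beta-\gamma\rangle<0$ | $b$ | $\gamma-\beta$ | $a+b$ | $\beta$ |

In each row, $\beta'$ and $\gamma'$ are roots that are nonnegative on $x$, and
$$a'=-\langle d-a\beta,\beta'\rangle>0,\qquad b'=\langle d+b\gamma,\gamma'\rangle>0 .$$
So $s_{\beta'}w_{k-1}$ and $s_{\gamma'}w_{k+1}$ agree on $\rho$ and are therefore equal. Call this element $w_k'$. Condition (1) holds for the new roots $\beta',\gamma'$. In each row, $w_k'\rho-d=a'\beta'-a\beta$ has the required form. ∎

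Call a folding *minimal* if no folding of the same model path with fewer folds joins the same two $W$-orbits.

**Proposition 5.** *The roots $\beta_1,\dots,\beta_m$ of a minimal folding are linearly independent.*

*Proof.* In a minimal folding we have $0<t_k<n$ for $1\le k\le m$, since folds at time $0$ or $n$ can be dropped. We also have $\langle p(t_k),\beta_k\rangle>0$. Otherwise we could drop the $k$-th fold and apply $s_{\beta_k}$ to everything after it. This has the following consequence.

> $(*)$ In a minimal folding, fix $p(0)$ and the $w_k$. Slightly change the fold times, keeping them in order, and the velocities of $\pi$, keeping them dominant. The result is again a minimal folding.

It is a folding because the inequalities in (1) were strict. If minimality failed for arbitrarily small changes, we would get a sequence of foldings with fewer folds. A subsequence would have a constant starting point, constant Weyl group elements and convergent times. Its limit would contradict the minimality of the original folding.

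Now suppose that the roots of a minimal folding span a space $U$ of dimension $r<m$.

*Step 1: general position.* By $(*)$ we may assume that the velocities of $\pi$ are strictly dominant. Then each $h_k$ is a strictly increasing function of $t_k$. For a fold time $s\notin\mathbb Z$ put
$$v_s=\dot p(s-)-\dot p(s+)=-\sum_{k:\,t_k=s}\langle\dot\pi(s),\alpha_k\rangle\,\beta_k.\tag{5}$$
By (2), shifting all the folds at time $s$ by a small amount $\varepsilon$ moves $p(n)$ by exactly $\varepsilon v_s$.

Fix $x=p(0)$. Divide the foldings of $\pi$ that start at $x$ and have $m$ folds into finitely many classes, according to the elements $w_k$ and the order relations among $t_1,\dots,t_m,0,1,\dots,n$. Within one class the vectors (5) are constant, and the endpoints lie in a single translate of their span.

By $(*)$ we may make the times of our folding distinct. Varying them then moves its endpoint through an open subset of a translate of $U$, by (2). So we may assume that its endpoint $z$ avoids those of the finitely many translates above that have dimension less than $r$.

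Consider all foldings of $\pi$ from $x$ to $z$ that have $m$ folds and all roots in $U$. Each of them is minimal, and for each of them the vectors $v_s$ span $U$. They form a nonempty compact set. Choose one for which $(t_1,\dots,t_m)$ is lexicographically least. We will construct a smaller one.

*Step 2: sorting.* Choose a set $B$ of $r$ non-integer fold times such that $(v_s)_{s\in B}$ is a basis of $U$. Since $m>r$, there is a fold time $t$ that either is not in $B$ or carries at least two folds. For $v=\sum_{s\in B}c_sv_s\in U$ put
$$L(v)=(c_s)_{s\in B,\ s\le t}.$$
Order these vectors lexicographically, with earlier times first.

If two consecutive folds at time $t$ satisfy $L(\beta_k)<0\le L(\beta_{k+1})$, apply Lemma 4 to them. This keeps the roots in $U$ and does not change the path, the times or the $v_s$. It strictly increases $\sum_jL(w_j\rho-w_0\rho)$, so it can be repeated only finitely often. We may therefore assume that, among the folds at time $t$, those with $L(\beta_k)<0$ come last.

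*Step 3: moving a fold.* There are two cases.

*(a) The last fold at time $t$ has a root $\beta=\sum c_sv_s$ with $L(\beta)<0$.* Delay this fold slightly. By (2), the endpoint moves by $-\varepsilon\beta$ for some small $\varepsilon>0$. Restore the endpoint by shifting, for each $s\in B$, all the folds that were at time $s$ by $\varepsilon c_s$.

The first nonzero $c_s$ is negative and has $s\le t$. The first fold at this time $s$ is not the delayed one, because if $s=t$ then $t\in B$ and $t$ carries at least two folds. So this fold moves earlier, and no fold before it moves.

*(b) Every fold at time $t$ has $L(\beta_k)\ge0$.* Then $t\notin B$, since otherwise (5) would give $L(v_t)\le0$, whereas $L(v_t)=(0,\dots,0,1)$. Let $\beta=\sum c_sv_s$ be the root of the first fold at time $t$, and move this fold slightly earlier. The endpoint moves by $\varepsilon\beta$ for some small $\varepsilon>0$. Restore it by shifting the folds at each $s\in B$ by $-\varepsilon c_s$.

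If $L(\beta)>0$, the first fold that moves is at the first time $s$ with $c_s\ne0$, and it moves earlier. If $L(\beta)=0$, the first fold that moves is the one we moved earlier.

In both cases $(*)$ shows that the result is a folding. It runs from $x$ to $z$, has the same roots, and has lexicographically smaller times. This is a contradiction. ∎

## 5. Four orthogonal roots

Fix four mutually orthogonal roots $\beta_1,\dots,\beta_4$. Give $x\in E$ the coordinates $x_j=\langle x,\beta_j\rangle$, so that $\langle x,y\rangle=\frac12\sum x_jy_j$. Weights have integer coordinates, and $W$ contains all sign changes of the coordinates.

A root other than the $\pm\beta_j$ has coordinates in $\{0,\pm1\}$ whose squares sum to $4$. So the 24 roots are the permutations of $(\pm2,0,0,0)$ and the sixteen vectors $(\pm1,\pm1,\pm1,\pm1)$.

The *slacks* of a triple $(x,y,z)$ are the twelve numbers
$$x_j+y_j-z_j,\qquad y_j+z_j-x_j,\qquad z_j+x_j-y_j\qquad(1\le j\le4).$$

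Consider a folding of $\pi_\mu$ whose roots are $\beta_1,\dots,\beta_4$. Put $x=p(0)$, $y=w_4\mu$ and $z=p(n)$. By orthogonality, $w_k^{-1}\beta_j$ equals $-\alpha_j$ for $k<j$ and $\alpha_j$ for $k\ge j$. Hence
$$0\le h_j\le\langle\mu,\alpha_j\rangle=y_j,\qquad\langle p(t_j),\beta_j\rangle=x_j-h_j,\qquad z_j=x_j+y_j-2h_j.\tag{6}$$
So the slacks of $(x,y,z)$ are $2h_j$, $2(y_j-h_j)$ and $2(x_j-h_j)$. All of them are nonnegative.

**Proposition 6.** *Let $x,y,z\in P$ with $x+y+z\in Q$. If all the slacks of $(x,y,z)$ are nonnegative, then $(\bar x,\bar y,\bar z)\in\mathcal R$.*

*Proof.* The four coordinates of an element of $Q$ have the same parity. So the slacks are all even or all odd.

**Even slacks.** We reverse the computation above. Let $\mu=\bar y$. Since $y_j\ge0$ for all $j$, some closed Weyl chamber containing $y$ lies in the nonnegative orthant. So there is $w\in W$ with $w\mu=y$ and $\alpha_j:=w^{-1}\beta_j>0$ for all $j$.

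The integer $h_j=(x_j+y_j-z_j)/2$ satisfies $0\le h_j\le\min(x_j,y_j)$. Choose $t_j$ with $\langle\pi_\mu(t_j),\alpha_j\rangle=h_j$, and renumber so that $t_1\le\dots\le t_4$. By (6), these times, together with $p(0)=x$ and $w_4=w$, define an integral folding that ends at $z$. Proposition 3 now applies.

**Odd slacks.** Now every slack is at least $1$. So is every coordinate of $x$, $y$ and $z$, being the average of two slacks.

For weights $a$ and $x$, write $a\preceq x$ if $a$ and $x-a$ lie in a common closed Weyl chamber. In that case $\bar x=\bar a+\overline{x-a}$. It suffices to find weights $a\preceq x$, $b\preceq y$, $c\preceq z$ such that

- $(\bar a,\bar b,\bar c)\in\mathcal R$, and
- each slack of $(a,b,c)$ is odd and at most the corresponding slack of $(x,y,z)$.

Indeed, the even case then applies to $(x-a,y-b,z-c)$, and $\mathcal R$ is closed under addition.

Let $\delta=(1,1,1,1)$. For $i\ne j$, let $e_{ij}\in P$ have coordinates $1$ in places $i,j$ and $0$ elsewhere. Up to permuting the coordinates and the three vectors, we will use the following triples.

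| | $(a,b,c)$ | identity |
|---|---|---|
| A | $(\delta,\ \delta,\ \delta)$ | $\delta+(1,-1,-1,-1)=\beta_1$ |
| B | $(\delta,\ e_{12},\ e_{12})$ | $-\beta_1+e_{12}=(-1,1,0,0)$ |
| C | $(e_{12},\ e_{13},\ e_{14})$ | $e_{12}-e_{13}=s_{\beta_2}s_\delta\, e_{14}$ |
| D | $(\delta,\ \delta,\ e_{12}+e_{13}+e_{14})$ | $\beta_1+\delta=e_{12}+e_{13}+e_{14}$ |
| E | $(\delta,\ e_{34},\ e_{13}+e_{14})$ | $\beta_1+e_{34}=e_{13}+e_{14}$ |

All roots are $W$-conjugate, so each identity writes a conjugate of $c$ as a sum of conjugates of $a$ and $b$. Hence $(\bar a,\bar b,\bar c)\in\mathcal R$ by (4). All slacks of these triples are $\pm1$, with two exceptions:

- $c_1+a_1-b_1=3$ in D and E;
- $b_1+c_1-a_1=3$ in D.

Next we record when these weights can be subtracted. Let $v\in P$ have all coordinates at least $1$. Say that $v$ has a *peak* at $j$ if $v_j$ is at least the sum of the other three coordinates.

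1. *If $v$ has no peak, then $\delta\preceq v$.*
2. *If $v_1+v_2>v_3+v_4$, then $e_{12}\preceq v$.*
3. *If $v$ has a peak at $1$, then $a\preceq v$ for every sum $a$ of distinct vectors among $e_{12},e_{13},e_{14}$.*

For 1 and 2, note that $a\preceq v$ whenever every root positive on $a$ is nonnegative on $v-a$. The roots positive on $\delta$ are the $\beta_j$, the permutations of $(1,1,1,-1)$, and $\delta$ itself. The roots positive on $e_{12}$ are $\beta_1$, $\beta_2$ and $(1,1,\pm1,\pm1)$. Under the stated hypotheses, each of these takes a positive integer value on $v$. Each takes the value $1$ on $a$, except that $\langle\delta,\delta\rangle=2\le\langle v,\delta\rangle$. For 3, both $a$ and $v-a$ lie in the cone $\{\xi:\xi_1\ge\xi_2+\xi_3+\xi_4,\ \xi_2,\xi_3,\xi_4\ge0\}$, on which no root changes sign.

We now choose $(a,b,c)$ according to how many of $x,y,z$ have a peak.

*None has a peak.* Use A.

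*Exactly two have a peak.* Use B, with a vector $e_{ij}$ such that $\{i,j\}$ contains both peaks.

*All three have a peak.* If two peaks coincide, let $o$ be their common index. Otherwise let $o$ be any index. To a vector with peak $j\ne o$ assign $e_{oj}$. Distribute the remaining vectors $e_{ok}$, one each, among the vectors with peak $o$. This is a triple of type C.

*Exactly one has a peak.* Say $z$ has a peak at $1$, and $x_1\ge y_1$. Then $z_1+x_1-y_1\ge z_1\ge3$. If also $y_1+z_1-x_1\ge3$, use D. Otherwise $y_1+z_1-x_1=1$, and for $j\neq1$ we have
$$x_1-y_1=z_1-1>z_j-1\ge x_j-y_j .$$
Renumber so that $x_2-y_2\ge x_3-y_3$. Then
$$(x_1-y_1)+(x_2-y_2)>(x_3-y_3)+(x_4-y_4).$$
So $x_1+x_2>x_3+x_4$ or $y_3+y_4>y_1+y_2$. In the first case use $(e_{12},\delta,e_{12})$, which is of type B. In the second case use E. ∎

## 6. Proof of Theorem 1

Let $\lambda+\mu+\nu\in Q$ and $(N\lambda,N\mu,N\nu)\in\mathcal R$. By Lemma 2, some folding of $\pi_\mu$ joins $\lambda$ to $\nu$. Choose a minimal one. By Proposition 5, its roots $\beta_1,\dots,\beta_m$ are linearly independent.

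Suppose they are four mutually orthogonal roots. By (6), the triple $(p(0),w_4\mu,p(n))$ has nonnegative slacks. Its sum lies in $Q$, so Proposition 6 gives $(\lambda,\mu,\nu)\in\mathcal R$.

Otherwise, since $\Phi$ is irreducible, the $\beta_k$ extend to four independent roots that are not mutually orthogonal. By Hadamard's inequality, these generate a sublattice of $Q$ of covolume less than $(\sqrt2)^4=4$. As $Q$ has covolume $2$, they form a basis of $Q$. By (2),
$$\sum_k h_k\beta_k=p(0)+w_m\mu-p(n)\in\lambda+\mu-\nu+Q=Q .$$
So every $h_k$ is an integer, and Proposition 3 gives $(\lambda,\mu,\nu)\in\mathcal R$. ∎

## References

[GL] S. Gaussent and P. Littelmann, *One-skeleton galleries, the path model and a generalization of Macdonald's formula for Hall–Littlewood polynomials*, arXiv:1004.0066.

[KKM] M. Kapovich, S. Kumar and J. J. Millson, *Saturation and irredundancy for Spin(8)*, arXiv:math/0607454.

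[KM1] M. Kapovich and J. J. Millson, *Structure of the tensor product semigroup*, Asian J. Math. 10 (2006); arXiv:math/0508186.

[KM2] M. Kapovich and J. J. Millson, *A path model for geodesics in Euclidean buildings and its applications to representation theory*, Groups Geom. Dyn. 2 (2008); arXiv:math/0411182.

[Ki] J. Kiers, *On the saturation conjecture for Spin(2n)*, arXiv:1804.09229.

[KT] A. Knutson and T. Tao, *The honeycomb model of $GL_n(\mathbb C)$ tensor products I: Proof of the saturation conjecture*, J. Amer. Math. Soc. 12 (1999), 1055–1090.

[Ku] S. Kumar, *A survey of the additive eigenvalue problem* (with an appendix by M. Kapovich), Transform. Groups 19 (2014), 1051–1148.

[KRV] M. S. Kushwaha, K. N. Raghavan and S. Viswanath, *A study of Kostant–Kumar modules via Littelmann paths*, Adv. Math. 381 (2021); arXiv:1905.05302.

[L1] P. Littelmann, *Paths and root operators in representation theory*, Ann. of Math. 142 (1995), 499–525.

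[L2] P. Littelmann, *A plactic algebra for semisimple Lie algebras*, Adv. Math. 124 (1996), 312–331.

[R] N. Ressayre, *Geometric invariant theory and the generalized eigenvalue problem*, Invent. Math. 180 (2010), 389–441.

[S] S. V. Sam, *Symmetric quivers, invariant theory, and saturation theorems for the classical groups*, Adv. Math. 229 (2012); arXiv:1009.3040.
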